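# A short proof that the Cassou-Noguès–Taylor operations are symmetric powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Köck proved that, in degrees prime to the group order, the Cassou-Noguès–Taylor operations on the locally free class group of a group ring are symmetric power operations. We deduce this theorem, and the companion formula for Adams operations, by differentiating one classical trace identity. No operations on $K_1$, relative $K$-groups or higher $K$-groups are needed.

## 1. Introduction

Let $K$ be a number field with ring of integers $\mathcal O$, and let $G$ be a finite group. All modules are finitely generated. By Swan's theorem [Sw], the projective $\mathcal OG$-modules are the locally free ones, and
$$K_0(\mathcal OG)=\operatorname{Cl}(\mathcal OG)\oplus\mathbb Z[\mathcal OG],$$
where $\operatorname{Cl}(\mathcal OG)$ is the kernel of the rank.

Cassou-Noguès and Taylor ([CNT], [T, Ch. 9]) showed that the $n$-th Adams operation on characters induces an endomorphism $\psi_n^{\rm CNT}$ of $\operatorname{Cl}(\mathcal OG)$. They assumed that the primes dividing $|G|$ are unramified in $K$, and that $n$ is odd if $G$ has an irreducible symplectic character. Burns and Chinburg [BC] asked for a description of this endomorphism in terms of modules. Köck gave one, using the symmetric power operation $\sigma^k$ and the Adams operation $\psi^k$ on $K_0(\mathcal OG)$. All three operations are defined in §2.

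**Theorem** (Köck [K2, Theorem 3.7 and Remark 3.11]). *Let $k,k'$ be positive integers with $\gcd(k,|G|)=1$ and $kk'\equiv1$ modulo the exponent of $G$. Then $\psi^{\rm CNT}_{k'}$ is well defined for every number field $K$, and*
$$\sigma^k=\psi_{k'}^{\rm CNT}\quad\text{on }\operatorname{Cl}(\mathcal OG),$$
$$\psi^k=k\,\psi_{k'}^{\rm CNT}\oplus\mathrm{id}\quad\text{on }\operatorname{Cl}(\mathcal OG)\oplus\mathbb Z[\mathcal OG].$$

### Previous proofs

The proof in [K2] has four stages.

1. Construct power operations on higher $K$-groups, in particular on $K_1$, by Grayson's method [Gr].
2. Show that they commute with the connecting maps $K_1(K_{\mathfrak p}G)\to K_0(\mathcal OG)$ (Proposition 3.1).
3. Show that $\sigma^k$ is additive on the class group (Proposition 3.4).
4. Compute $\sigma^k$ on $K_1$, using the formula for $\lambda^k$ in [K1, Theorem 3.3] and the identity $\sigma^k=(-1)^{k-1}\lambda^k$.

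The simplest earlier proof I know is Köck's own simplification [K3, §§1–2]. It is written for curves, and he notes that it also applies to number fields. It replaces the topology by algebraic constructions of operations on Bass's $K_1$ and on relative Grothendieck groups. It retains the compatibility and additivity steps (Lemmas 1.4 and 1.5, Proposition 2.6), and it quotes stage 4 from [K1] and [K2] (proof of Theorem 2.9).

In related work, Pappas [P, §4.3] gives a comparison for an $\ell$-th Adams operator defined after inverting $\ell$. Köck and Turner [KT] construct power operations on all relative $K$-groups of schemes.

### What is new

The contribution is the proof. It dispenses with stages 1–3, and it replaces stage 4 by a short matrix calculation, given in full in Lemma 2.

The idea is to write a $G$-automorphism as $e^X$, which turns its determinants into traces. To first order, $\sigma^k$ replaces the class function $\operatorname{tr}(gX)$ by $\operatorname{tr}(g^kX)$, and $\psi^k$ replaces it by $k\operatorname{tr}(g^kX)$. We apply this to a lattice at all primes at once. The additivity of $\sigma^k$ and the existence of $\psi^{\rm CNT}_{k'}$ then come out as consequences.

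Besides Swan's theorem, the only arithmetic input is Fröhlich's Hom-description, which is needed to define $\psi^{\rm CNT}_{k'}$ in the first place. Section 2 contains the definitions and checks that they make sense. The proof proper is §§3–4.

## 2. Definitions

### 2.1. The Cassou-Noguès–Taylor operation

Let $C$ be an algebraically closed field of characteristic zero, and let $R_G$ be the group of virtual characters of $G$ over $C$. Its Adams operations are given by $(\psi^n\chi)(g)=\chi(g^n)$. A $G$-automorphism $\alpha$ of a representation $V$ over a subfield of $C$ defines a homomorphism $\operatorname{Det}(\alpha):R_G\to C^\times$ by
$$\operatorname{Det}(\alpha)(\chi_W)=\det\bigl(\alpha\mid\operatorname{Hom}_{CG}(W,\,C\otimes V)\bigr),$$
where $\chi_W$ is the character of the $CG$-module $W$.

Let $\mathfrak p$ run over the maximal ideals of $\mathcal O$. A subscript $\mathfrak p$ on a ring or module denotes completion. Taking $C=\overline K_{\mathfrak p}$ at $\mathfrak p$, put
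$$H=\bigoplus_{\mathfrak p}\operatorname{Hom}_{\operatorname{Gal}(\overline K_{\mathfrak p}/K_{\mathfrak p})}\bigl(R_G,\overline K_{\mathfrak p}^{\times}\bigr).$$

Let $F$ be a free $\mathcal OG$-module. By a *family for $F$* we mean a collection $(\alpha_{\mathfrak p})$ of $K_{\mathfrak p}G$-automorphisms of $K_{\mathfrak p}\otimes F$, almost all equal to $1$. A family determines a unique lattice $P\subset K\otimes F$ with $P_{\mathfrak p}=\alpha_{\mathfrak p}F_{\mathfrak p}$ for all $\mathfrak p$. This lattice is locally free over $\mathcal OG$.

We use the following part of the Hom-description ([F, Ch. I], [T, Ch. 1]).

* **(H1)** Every element of $H$ equals $(\operatorname{Det}\alpha_{\mathfrak p})_{\mathfrak p}$ for some family for $F=\mathcal OG$.
* **(H2)** There is a surjective homomorphism $c:H\to\operatorname{Cl}(\mathcal OG)$ such that, for all $F$, $(\alpha_{\mathfrak p})$ and $P$ as above,
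$$c\bigl((\operatorname{Det}\alpha_{\mathfrak p})_{\mathfrak p}\bigr)=[P]-[F].$$

By definition, $\psi_n^{\rm CNT}$ is the endomorphism, when it exists, satisfying
$$\psi_n^{\rm CNT}(c(f))=c(f\circ\psi^n)\qquad(f\in H).\tag{1}$$

*Conventions.* In [K2, §3], the map $c$ appears as the composite $H\cong\bigoplus K_1(K_{\mathfrak p}G)\to K_0T(\mathcal OG)\to\operatorname{Cl}(\mathcal OG)$. For $P\subseteq F$, the formula in (H2) is the definition of these maps, since $F/P=\bigoplus F_{\mathfrak p}/\alpha_{\mathfrak p}F_{\mathfrak p}$. The general case follows by applying this to $mP$ and $mF$, where $m$ is a positive integer with $mP\subseteq F$. Other conventions change the sign of $c$ or dualize characters. Neither change affects (1).

### 2.2. The power operations

Tensor products, symmetric powers $S^n$ and exterior powers $\Lambda^n$ are taken over the coefficient ring, with diagonal $G$-action. A *monomial of degree $n$* is a functor
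$$A_1(M_1)\otimes\cdots\otimes A_r(M_r),\qquad A_i\in\{S^{n_i},\Lambda^{n_i}\},\quad n_1+\cdots+n_r=n.$$
The arguments may be repeated. Monomials commute with extension of scalars.

From now on, $k$ and $k'$ are as in the Theorem. The following observation is due to Greither (see [K2, Proposition 1.1]). We include its proof.

**Lemma 1.** *A monomial of degree $k$ takes free $\mathcal OG$-modules to a free module, and projective modules to a projective module.*

*Proof.* Suppose each $M_i$ is free, and choose an $\mathcal O$-basis $E_i$ of $M_i$ that $G$ permutes freely. The standard basis vectors $b_\mu$ of the monomial are indexed by certain multisets $\mu$ of size $k$ in $\bigsqcup E_i$, and $gb_\mu=\pm b_{g\mu}$.

Each $\mu$ is a sum of free orbits of its stabilizer. The order of the stabilizer therefore divides both $k$ and $|G|$, so it is $1$. Choosing one $\mu$ from each $G$-orbit gives an $\mathcal OG$-basis. The projective case follows because functors preserve retracts. ∎

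Put $\sigma_t(P)=\sum_n[S^nP]t^n$ and $\lambda_t(P)=\sum_n[\Lambda^nP]t^n$. Let $N_k$ be the Newton polynomial, which expresses the $k$-th power sum in the elementary symmetric functions. For projective modules $P$ and $Q$, define
$$
\begin{aligned}
\sigma^k([P]-[Q])&=\text{the coefficient of }t^k\text{ in }\sigma_t(P)/\sigma_t(Q),\\
\psi^k([P]-[Q])&=N_k([\Lambda^1P],\dots,[\Lambda^kP])-N_k([\Lambda^1Q],\dots,[\Lambda^kQ]),
\end{aligned}\tag{2}
$$
where products are expanded as tensor products. These are Köck's operations on $K_0$; compare [K2, Theorem 1.6(c)] and [K3, §1].

They are well defined for the usual reason. Let $B_n$ be the Grothendieck group, with respect to $\oplus$, of finite direct sums of degree $n$ monomials in projective modules. Then $B=\bigoplus_{n\ge0}B_n$ is a commutative ring, and Lemma 1 gives a homomorphism $B_k\to K_0(\mathcal OG)$. The series $\sigma_t$ and $\lambda_t$ turn direct sums into products, so they extend to homomorphisms $K_0(\mathcal OG)\to1+tB[[t]]$. For $x=[P]-[Q]$, the expressions (2) are the images of the coefficients of $t^k$ in $\sigma_t(x)$ and in the logarithmic derivative $-t\frac{d}{dt}\log\lambda_{-t}(x)$. This also shows that $\sigma^k(0)=0$ and that $\psi^k$ is additive.

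We treat the two operations together. Let
$$(\gamma,d)=(\sigma^k,1)\qquad\text{or}\qquad(\gamma,d)=(\psi^k,k).$$
Multiplying out (2) gives a finite sum
$$\gamma([P]-[Q])=\sum_j m_j\,[T_j(P,Q)],\tag{3}$$
where the integers $m_j$ and the degree $k$ monomials $T_j$ depend only on $\gamma$.

## 3. A determinant identity

**Lemma 2.** *Let $V$ be a representation of $G$ over $\overline K_{\mathfrak p}$, and let $\alpha$ be a $G$-automorphism of $V$. Then the automorphisms $T_j(\alpha,1)$ of $T_j(V,V)$ satisfy*
$$\prod_j\operatorname{Det}\bigl(T_j(\alpha,1)\bigr)^{m_j}=\bigl(\operatorname{Det}(\alpha)\circ\psi^{k'}\bigr)^d.$$

*Proof.* The assertion is purely algebraic. The fields $\overline K_{\mathfrak p}$ and $\mathbb C$ are isomorphic, since both are algebraically closed, of characteristic zero, and of the cardinality of the continuum. So we may work over $\mathbb C$.

For any $G$-endomorphism $Y$ of a representation $U$ and any $\chi\in R_G$, we have
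$$\operatorname{Det}(e^Y)(\chi)=\exp\Bigl(\frac1{|G|}\sum_{g\in G}\chi(g^{-1})\operatorname{tr}(gY)\Bigr).\tag{4}$$
Indeed, it suffices to take $\chi=\chi_W$. Averaging over $G$ projects $W^*\otimes U$ onto $\operatorname{Hom}_G(W,U)$, so the argument of $\exp$ is the trace of $Y$ on that space.

Since $\operatorname{End}_G(V)$ is a product of complex matrix algebras, we can write $\alpha=e^X$ with $X\in\operatorname{End}_G(V)$. By functoriality, $s\mapsto T_j(e^{sX},1)$ is a smooth one-parameter group of $G$-automorphisms. Hence
$$T_j(e^{sX},1)=e^{sY_j}$$
for some $G$-endomorphism $Y_j$ of $T_j(V,V)$.

For $a\in\operatorname{GL}(V)$, the traces of $S^na$ and $\Lambda^na$ are the complete and the elementary symmetric functions of the eigenvalues of $a$. This gives the classical identities
$$\sum_{n\ge0}\operatorname{tr}(S^na)\,t^n=\exp\sum_{n\ge1}\operatorname{tr}(a^n)\frac{t^n}{n},\qquad N_k(\operatorname{tr}\Lambda^1a,\dots,\operatorname{tr}\Lambda^ka)=\operatorname{tr}(a^k).$$
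For $a,b\in\operatorname{GL}(V)$, put $p_n=\operatorname{tr}(a^n)-\operatorname{tr}(b^n)$. Traces multiply under tensor products, so the definition of the $m_j$ and $T_j$ gives
$$\sum_jm_j\operatorname{tr}T_j(a,b)=
\begin{cases}
\text{the coefficient of }t^k\text{ in }\exp\sum_{n\ge1}p_nt^n/n&\text{if }\gamma=\sigma^k,\\[2pt]
p_k&\text{if }\gamma=\psi^k.
\end{cases}\tag{5}$$

Fix $g\in G$, and take $a=ge^{sX}$ and $b=g$. Then $T_j(a,b)=ge^{sY_j}$. Since $g$ commutes with $X$,
$$p_n=\operatorname{tr}(g^ne^{nsX})-\operatorname{tr}(g^n)=ns\operatorname{tr}(g^nX)+O(s^2).$$
Therefore, coefficientwise in $t$,
$$\exp\sum_{n\ge1}p_n\frac{t^n}{n}=1+s\sum_{n\ge1}\operatorname{tr}(g^nX)\,t^n+O(s^2).$$
Comparing the coefficients of $s$ in (5), we obtain in both cases
$$\boxed{\ \sum_jm_j\operatorname{tr}(gY_j)=d\cdot\operatorname{tr}(g^kX).\ }$$

Now apply (4) to each $Y_j$, and substitute $h=g^k$. This substitution is a bijection of $G$ with inverse $g=h^{k'}$. We get
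$$
\begin{aligned}
\prod_j\operatorname{Det}\bigl(T_j(\alpha,1)\bigr)(\chi)^{m_j}
&=\exp\Bigl(\frac d{|G|}\sum_g\chi(g^{-1})\operatorname{tr}(g^kX)\Bigr)\\
&=\exp\Bigl(\frac d{|G|}\sum_h(\psi^{k'}\chi)(h^{-1})\operatorname{tr}(hX)\Bigr).
\end{aligned}
$$
By (4) applied to $X$, this equals $\operatorname{Det}(\alpha)(\psi^{k'}\chi)^d$. ∎

## 4. Proof of the Theorem

Let $f\in H$ and $F=\mathcal OG$. By (H1), we have $f=(\operatorname{Det}\alpha_{\mathfrak p})_{\mathfrak p}$ for some family for $F$. Let $P$ be the lattice with $P_{\mathfrak p}=\alpha_{\mathfrak p}F_{\mathfrak p}$, so that $c(f)=[P]-[F]$.

Both $T_j(P,F)$ and $T_j(F,F)$ are lattices in $T_j(KG,KG)$, and the second is free over $\mathcal OG$ by Lemma 1. Since $T_j$ commutes with extension of scalars,
$$T_j(P,F)_{\mathfrak p}=T_j(\alpha_{\mathfrak p},1)\bigl(T_j(F,F)_{\mathfrak p}\bigr)\quad\text{for every }\mathfrak p.$$
Hence (H2) gives
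$$[T_j(P,F)]-[T_j(F,F)]=c\Bigl(\bigl(\operatorname{Det}T_j(\alpha_{\mathfrak p},1)\bigr)_{\mathfrak p}\Bigr).$$

Multiply by $m_j$ and sum over $j$. By (3), the left side becomes $\gamma(c(f))-\gamma(0)=\gamma(c(f))$. By Lemma 2, the right side becomes $d\cdot c(f\circ\psi^{k'})$. Thus, for every $f\in H$,
$$\sigma^k(c(f))=c(f\circ\psi^{k'}),\qquad\psi^k(c(f))=k\cdot c(f\circ\psi^{k'}).$$

The first equality shows that $c(f\circ\psi^{k'})$ depends only on $c(f)$. As $c$ is a surjective homomorphism, (1) defines an endomorphism $\psi^{\rm CNT}_{k'}$ of $\operatorname{Cl}(\mathcal OG)$, with no hypothesis on $K$. The two equalities now read
$$\sigma^k=\psi_{k'}^{\rm CNT}\quad\text{and}\quad\psi^k=k\,\psi_{k'}^{\rm CNT}\qquad\text{on }\operatorname{Cl}(\mathcal OG).$$

Since $\psi^k$ is additive, it remains to show that it fixes $[\mathcal OG]$. Here we repeat Köck's rank count. By (2) and Lemma 1, $\psi^k[\mathcal OG]=m[\mathcal OG]$ for some integer $m$. Taking $\mathcal O$-ranks gives
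$$m|G|=N_k\Bigl(\tbinom{|G|}{1},\dots,\tbinom{|G|}{k}\Bigr)=\underbrace{1^k+\cdots+1^k}_{|G|\text{ terms}}=|G|.$$
So $m=1$, and the Theorem is proved. ∎

## References

Theorem numbers in [K2] and [K3] refer to the arXiv versions.

[BC] D. Burns and T. Chinburg, *Adams operations and integral Hermitian-Galois representations*, Amer. J. Math. **118** (1996), 925–962.

[CNT] Ph. Cassou-Noguès and M. J. Taylor, *Opérations d'Adams et groupe des classes d'algèbre de groupe*, J. Algebra **95** (1985), 125–152.

[F] A. Fröhlich, *Galois Module Structure of Algebraic Integers*, Ergeb. Math. Grenzgeb. (3) **1**, Springer, 1983.

[Gr] D. R. Grayson, *Exterior power operations on higher K-theory*, K-Theory **3** (1989), 247–260.

[K1] B. Köck, *On Adams operations on the higher K-theory of group rings*, in: Algebraic K-theory (Poznań, 1995), Contemp. Math. **199** (1996), 139–150.

[K2] B. Köck, *Operations on locally free classgroups*, Math. Ann. **314** (1999), 667–702; arXiv:math/9705230.

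[K3] B. Köck, *Symmetric powers of Galois modules on Dedekind schemes*, Compositio Math. **124** (2000), 195–217; arXiv:math/9910072.

[KT] B. Köck and J. Turner, *Exterior power operations on relative K-theory*, arXiv:2607.09538 (2026).

[P] G. Pappas, *Adams operations and Galois structure*, Algebra & Number Theory **9** (2015), 1477–1514; arXiv:1309.1661.

[Sw] R. G. Swan, *Induced representations and projective modules*, Ann. of Math. **71** (1960), 552–578.

[T] M. J. Taylor, *Classgroups of Group Rings*, London Math. Soc. Lecture Note Ser. **91**, Cambridge University Press, 1984.
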